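# Absolute continuity of parameter-dependent measures: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bárány, Simon, Solomyak and Śpiewak studied transversal families of iterated function systems on the line, together with Gibbs measures that depend on the parameter. They proved that the projected measure is absolutely continuous for almost every parameter at which the entropy exceeds the Lyapunov exponent. Their proof uses Littlewood–Paley theory and large deviations. We replace both by one telescoping inequality, which makes the classical $L^2$ argument of Peres and Solomyak work. Our proof needs one derivative fewer and also applies to non-Gibbs measures. We give, in addition, a short proof of their bound on the Sobolev dimension.

## 1. Introduction

### Setting

Let $\mathcal A=\{1,\dots,m\}$, let $\Omega=\mathcal A^{\mathbb N}$, and let $\sigma$ be the shift. A finite word $u$ has length $|u|$ and cylinder $[u]$. We write $\omega|n$ for the first $n$ letters of $\omega$, and $\omega\wedge\tau$ for the longest common prefix.

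Let $X$ be a compact interval of length $1$, let $U$ be a bounded open interval, and let $f_j^\lambda:X\to X$ for $j\in\mathcal A$ and $\lambda\in U$. We assume:

**(S)** The maps $(\lambda,x)\mapsto f_j^\lambda(x)$ are $C^1$, and both first partial derivatives are $\delta$-Hölder on $U\times X$ for some $\delta\in(0,1]$. Moreover, $0<\gamma_1\le|\partial_xf_j^\lambda|\le\gamma<1$.

Put $f_u^\lambda=f_{u_1}^\lambda\circ\dots\circ f^\lambda_{u_{|u|}}$, and define
$$d_\lambda(u)=|f_u^\lambda(X)|,\qquad \Pi^\lambda\omega=\lim_{n\to\infty} f^\lambda_{\omega|n}(x),\qquad \Phi_{\omega,\tau}(\lambda)=\Pi^\lambda\omega-\Pi^\lambda\tau .$$
The transversality condition is:

**(T)** There is $\eta\in(0,1]$ such that, whenever $\omega_1\ne\tau_1$ and $|\Phi_{\omega,\tau}(\lambda)|<\eta$, we have $|\Phi_{\omega,\tau}'(\lambda)|\ge\eta$.

Let $\mu_\lambda$, $\lambda\in U$, be Borel probability measures on $\Omega$, and put $\nu_\lambda=\Pi^\lambda_*\mu_\lambda$. We consider two hypotheses on these measures, each with an exponent $\theta\in(0,1]$.

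**(M)** There is $c>0$ such that $\mu_\lambda[u]\le e^{c|u||\lambda-\lambda'|^\theta}\mu_{\lambda'}[u]$ for all $u,\lambda,\lambda'$.

**(G)** Each $\mu_\lambda$ is the invariant Gibbs measure of a potential $\phi^\lambda$. There are $b,c_0>0$ and $\alpha\in(0,1)$ such that
$$\operatorname{var}_k\phi^\lambda\le b\alpha^k\quad(k\ge0),\qquad \|\phi^\lambda-\phi^{\lambda'}\|_\infty\le c_0|\lambda-\lambda'|^\theta .$$
Here $\operatorname{var}_k\phi=\sup\{|\phi(\omega)-\phi(\tau)|:\omega|k=\tau|k\}$.

When $\mu_\lambda$ is invariant, let $h_\lambda$ be its entropy and let
$$\chi_\lambda=-\int\log|(f^\lambda_{\omega_1})'(\Pi^\lambda\sigma\omega)|\,d\mu_\lambda(\omega)$$
be its Lyapunov exponent. The energy, the correlation dimension and the Sobolev dimension are
$$\mathcal E_s(\lambda)=\iint d_\lambda(\omega\wedge\tau)^{-s}\,d\mu_\lambda(\omega)\, d\mu_\lambda(\tau),\qquad \dim_{\rm cor}(\mu_\lambda,d_\lambda)=\sup\{s\ge0:\mathcal E_s(\lambda)<\infty\},$$
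$$\dim_S\nu=\sup\Big\{s:\int_{\mathbb R}|\hat\nu(\xi)|^2(1+|\xi|)^{s-1}\,d\xi<\infty\Big\},$$
with the convention $d_\lambda(\omega\wedge\omega)=0$.

### Results

**Theorem 1.** *Assume* (S), (T) *and* (M). *Then the following hold for Lebesgue almost every $\lambda\in U$.*

*(a) If $\mu_\lambda$ is invariant and ergodic and $h_\lambda>\chi_\lambda$, then $\nu_\lambda$ is absolutely continuous.*

*(b) $\dim_S\nu_\lambda\ge\min\{\dim_{\rm cor}(\mu_\lambda,d_\lambda),\,1+\min(\delta,\theta)\}$. In particular, $\nu_\lambda$ has an $L^2$ density if $\dim_{\rm cor}(\mu_\lambda,d_\lambda)>1$.*

**Theorem 2.** *Assume* (S), (T) *and* (G). *Then $\nu_\lambda$ is absolutely continuous for almost every $\lambda$ with $h_\lambda/\chi_\lambda>1$. Moreover,* (M) *holds with every exponent $\theta'\in(0,\theta)$, and the conclusion of Theorem 1(b) holds with $\theta$ itself.*

These statements contain the main theorem of Bárány, Simon, Solomyak and Śpiewak in all three of its forms [1, Theorems 1.1, 3.2 and 3.3]. Indeed, their hypotheses (A1)–(A4) imply (S): they bound $\partial_x^2f$ and $\partial_x\partial_\lambda f$, and they make $\partial_\lambda f$ $\delta$-Hölder in $\lambda$.

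The paper [1] also allows finite measures that satisfy (M) for nonempty words. If these are nonzero, normalizing them gives probability measures that satisfy (M) with $2c$ in place of $c$. An exponent $\theta>1$ in (G) can be replaced by $1$ without changing $\min(\delta,\theta)$.

### Previous work

The transversality method is due to Pollicott and Simon [8]. Solomyak [10] used it to prove absolute continuity of almost every Bernoulli convolution, and Peres and Solomyak [7] found a simple $L^2$ proof. Simon, Solomyak and Urbański [9] treated nonlinear systems with a *fixed* ergodic measure. Peres and Schlag [6] obtained Sobolev estimates, also for a fixed measure.

The first attempt to let the measure vary [3] contains an error, as explained in [1]. The proof in [1] has four stages:

1. It establishes second-order distortion estimates.
2. It verifies the Peres–Schlag condition of "transversality of degree $\beta$".
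3. It proves a weighted Littlewood–Paley estimate, which gives absolute continuity when the correlation dimension exceeds $1$.
4. It uses uniform large deviation bounds to construct restricted Gibbs measures that still satisfy (M) and have correlation dimension close to $h_\lambda/\chi_\lambda$.

The sequel [2] gives an exposition of this proof and extends it to several parameters. I know of no other proof. The almost sure formula for Hausdorff dimension [1, Theorem 3.1] is a separate and easier result, since strengthened in [4], and is not treated here.

### What is new

Replacing $\mu_\lambda$ by a fixed $\mu_{\lambda_0}$ on cylinders of length $N$ costs a factor $e^{\varepsilon N}$. This loss is harmless for dimension, but it destroys the $L^2$ argument.

We choose a new reference parameter at every level. By transversality, two cylinders of length $n$ with different first letters can have projections within $\gamma^n$ of each other only for $\lambda$ in an interval of length $O(\gamma^n)$. Changing the parameter inside that interval costs a factor $\exp(O(n\gamma^{\theta n}))$, and **the product of these factors converges**. This is Lemma 4.

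Every term in the resulting argument is nonnegative, so we can discard atypical sequences without having to preserve (M). Thus the proof of absolute continuity, in Sections 2–4, uses none of the four stages above. It also gives more than [1]:

- $C^{1+\delta}$ smoothness suffices, in place of $C^{2+\delta}$.
- The threshold $h_\lambda>\chi_\lambda$ is reached for all ergodic families satisfying (M), not only for Gibbs measures.
- Condition (M) can itself be weakened (Remark 5).

Section 5 proves the Sobolev bound, which is no longer needed for absolute continuity. It keeps the ideas of discretization and cancellation from [1, 6]. Factoring out the common prefix and using a compactly supported kernel reduce the main estimate to one tangent-line approximation.

Apart from basic analysis, we use only the Birkhoff, Shannon–McMillan–Breiman and Ruelle–Perron–Frobenius theorems. The letter $C$ denotes positive constants that depend only on the data in the hypotheses.

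## 2. Preliminaries

The first lemma is standard calculus.

**Lemma 3.** *Assume* (S). *The functions $\lambda\mapsto\Pi^\lambda\omega$ have bounded, $\delta$-Hölder derivatives, uniformly in $\omega$. Also,*
$$\Big|\log|(f_u^\lambda)'(x)|-\log|(f_u^{\lambda'})'(x')|\Big|\le C\big(|x-x'|^\delta+|u|\,|\lambda-\lambda'|^\delta\big).\tag{1}$$

*Proof.* Let $L=\sup|\partial_\lambda f_j^\lambda(x)|/(1-\gamma)$. Induction on $|u|$ gives
$$|f_u^\lambda(x)-f_u^{\lambda'}(x')|\le\gamma^{|u|}|x-x'|+L|\lambda-\lambda'| .$$
Since $\log|\partial_xf_j|$ is $\delta$-Hölder, (1) follows by the chain rule. It also follows that the functions $x_n(\lambda)=\Pi^\lambda\sigma^n\omega$ are $L$-Lipschitz.

Let $a_n(\lambda)$ and $b_n(\lambda)$ be the values of $\partial_xf_{\omega_n}$ and $\partial_\lambda f_{\omega_n}$ at $(\lambda,x_n(\lambda))$. These functions are uniformly bounded and uniformly $\delta$-Hölder, and $|a_n|\le\gamma$.

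We have $x_{n-1}=f^\lambda_{\omega_n}(x_n)$. By the mean value theorem, the difference quotients satisfy $\Delta x_{n-1}=\tilde b_n+\tilde a_n\Delta x_n$, where the tildes denote the same partial derivatives at an intermediate point. Iterate this identity, using $|\Delta x_n|\le L$, and let the increment tend to zero. Dominated convergence gives
$$x_0'=\sum_{n\ge1}a_1\cdots a_{n-1}b_n .$$
The $n$-th term has supremum and $\delta$-Hölder constant at most $Cn\gamma^n$, which is summable. ∎

Now assume (S), (T) and (M), and fix $\varepsilon\in(0,1]$. Every sufficiently short compact interval $J\subset U$ has $|J|\le1$ and the following three properties. We call such an interval **$\varepsilon$-short**.

*Comparison.* For all $\lambda,\lambda'\in J$, all $x\in X$ and all words $u$,
$$\mu_\lambda[u]\le e^{\varepsilon|u|}\mu_{\lambda'}[u],\qquad C^{-1}e^{-\varepsilon|u|}\le\frac{|(f_u^\lambda)'(x)|}{d_{\lambda'}(u)}\le Ce^{\varepsilon|u|}.\tag{2}$$
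This follows from (M), (1) and the mean value theorem.

*Transversality.* If $\omega_1\ne\tau_1$, then
$$|\Phi_{\omega,\tau}|>\eta/2\ \text{ on all of }J,\quad\text{or}\quad|\Phi_{\omega,\tau}'|\ge\eta\ \text{ on all of }J.\tag{3}$$
This follows from (T) once $2L|J|<\eta/2$, because $\Phi_{\omega,\tau}$ is $2L$-Lipschitz. In either case, since $|J|\le 1$,
$$\operatorname{diam}\{\lambda\in J:|\Phi_{\omega,\tau}(\lambda)|\le t\}\le 2t/\eta\qquad\text{for all }t>0.\tag{4}$$

*Summability.* With $\ell_n=\min\{|J|,\,6\gamma^n/\eta\}$,
$$2c\sum_{n\ge0}(n+1)\,\ell_n^\theta\le\varepsilon.\tag{5}$$
Indeed, the sum tends to $0$ with $|J|$ by dominated convergence.

Given $J$, we choose any reference point $\lambda_0\in J$ and write $\mu=\mu_{\lambda_0}$ and $d=d_{\lambda_0}$.

By (M), each function $\lambda\mapsto\mu_\lambda[u]$ is continuous. The monotone class theorem then shows that all the functions of $\lambda$ integrated below are measurable.

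## 3. Absolute continuity

For a word $u$ and $t>0$, put
$$E_\lambda(u,t)=\{(u\omega,u\tau):\ \omega_1\ne\tau_1,\ |\Phi_{\omega,\tau}(\lambda)|\le t\}\subset\Omega\times\Omega .$$

**Lemma 4.** *If $J$ is $\varepsilon$-short, then for all $u$ and $t$,*
$$\int_J(\mu_\lambda\times\mu_\lambda)(E_\lambda(u,t))\,d\lambda\le C\,t\,e^{3\varepsilon|u|}\,\mu[u]^2 .$$

*Proof.* Let $k=|u|$. For words $v,w$ of the same length $n\ge0$, let $J_{v,w}$ be the closed set of $\lambda\in J$ for which $E_\lambda(u,t)$ meets $[uv]\times[uw]$. These sets are nested: $J_{vi,wj}\subset J_{v,w}$ for all letters $i,j$.

For $n\ge1$, the set $J_{v,w}$ is empty unless $v_1\ne w_1$. Since projections of cylinders of length $n$ have diameter at most $\gamma^n$, we have $|\Phi_{v1^\infty,w1^\infty}|\le t+2\gamma^n$ on $J_{v,w}$. So (4) gives
$$\operatorname{diam}J_{v,w}\le\frac6\eta\max\{t,\gamma^n\}.\tag{6}$$
This bound is trivially true for $n=0$ as well.

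Let $N\ge0$ be the least integer with $\gamma^N\le t$. With the convention $\sup\emptyset=0$, define
$$M_n=\sum_{|v|=|w|=n}\ \sup_{\lambda\in J_{v,w}}\mu_\lambda[uv]\,\mu_\lambda[uw].$$

Let $|v|=|w|=n<N$ and suppose that $J_{v,w}$ contains a point $\lambda'$. By (6), every point of every $J_{vi,wj}$ lies within $\ell_n$ of $\lambda'$. Hence (M) gives
$$\begin{aligned}\sum_{i,j\in\mathcal A}\ \sup_{\lambda\in J_{vi,wj}}\mu_\lambda[uvi]\,\mu_\lambda[uwj]&\le e^{2c(k+n+1)\ell_n^\theta}\sum_{i,j\in\mathcal A}\mu_{\lambda'}[uvi]\,\mu_{\lambda'}[uwj]\\&=e^{2c(k+n+1)\ell_n^\theta}\,\mu_{\lambda'}[uv]\,\mu_{\lambda'}[uw].\end{aligned}$$
If $J_{v,w}$ is empty, the left side is zero. Summing over $v,w$, we obtain
$$M_{n+1}\le e^{2c(k+n+1)\ell_n^\theta}M_n\qquad(0\le n<N).$$

By (2), $M_0\le e^{2\varepsilon k}\mu[u]^2$. Since $k+n+1\le(k+1)(n+1)$, (5) yields
$$M_N\le e^{\varepsilon(k+1)}M_0\le Ce^{3\varepsilon k}\mu[u]^2.$$
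Finally, by (6), the integral in the lemma is at most
$$\sum_{|v|=|w|=N}\int_{J_{v,w}}\mu_\lambda[uv]\,\mu_\lambda[uw]\,d\lambda\le\frac{6t}{\eta}M_N.\qquad∎$$

The rest is the classical argument of [7, 9].

**Proof of Theorem 1(a).** Fix $\varepsilon$ and an $\varepsilon$-short interval $J$. For $K\in\mathbb N$, let
$$A_K=\{\omega:\ \mu[\omega|n]\le Ke^{-5\varepsilon n}\,d(\omega|n)\text{ for all }n\ge0\}.$$
Put $\nu_{\lambda,K}=\Pi^\lambda_*(\mu_\lambda|_{A_K})$ and
$$I_\lambda(r)=(\nu_{\lambda,K}\times\nu_{\lambda,K})\{(x,y):|x-y|\le r\}.$$

Let $\lambda\in J$. By (2), $\mu_\lambda$ has no atoms in $A_K$, so the diagonal of $A_K\times A_K$ has measure zero. Consider two distinct sequences with longest common prefix $u$ whose projections are within $r$ of each other. By the mean value theorem and (2), this pair lies in $E_\lambda(u,\,Cre^{\varepsilon|u|}/d(u))$. Lemma 4 and the definition of $A_K$ therefore give
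$$\frac1r\int_JI_\lambda(r)\,d\lambda\le C\sum_{u:\,[u]\cap A_K\ne\emptyset}e^{4\varepsilon|u|}\frac{\mu[u]^2}{d(u)}\le CK\sum_ue^{-\varepsilon|u|}\mu[u]=\frac{CK}{1-e^{-\varepsilon}} .$$
By Fatou's lemma, $\liminf_{j\to\infty}2^jI_\lambda(2^{-j})<\infty$ for almost every $\lambda\in J$.

The functions $g_r(x)=r^{-1}\nu_{\lambda,K}([x,x+r])$ satisfy $\|g_r\|_2^2\le I_\lambda(r)/r$ by Fubini's theorem, and $g_r\,dx\to\nu_{\lambda,K}$ weakly as $r\to0$. Bounded sequences in $L^2$ have weakly convergent subsequences. Hence, for almost every $\lambda\in J$, all the measures $\nu_{\lambda,K}$, $K\in\mathbb N$, have $L^2$ densities.

Take such a $\lambda$, and suppose that $\mu_\lambda$ is invariant and ergodic with $h_\lambda-\chi_\lambda>7\varepsilon$. By the Shannon–McMillan–Breiman and Birkhoff theorems, for $\mu_\lambda$-almost every $\omega$,
$$\frac1n\log\frac{\mu_\lambda[\omega|n]}{|(f^\lambda_{\omega|n})'(\Pi^\lambda\sigma^n\omega)|}\longrightarrow\chi_\lambda-h_\lambda<-7\varepsilon .$$
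By (2), every such $\omega$ belongs to some $A_K$. So $\nu_\lambda$ is the increasing limit of the measures $\nu_{\lambda,K}$, and it is absolutely continuous.

To finish, cover $U$ by countably many $\varepsilon$-short intervals for each $\varepsilon=1,\frac12,\frac13,\dots$ ∎

**Remark 5.** In (M), replace $c|\lambda-\lambda'|^\theta$ by $\varpi(|\lambda-\lambda'|)$, where $\varpi\ge0$ is nondecreasing and $\sum_n n\,\varpi(2^{-n})<\infty$. For example, one can take $\varpi(t)=(\log\frac1t)^{-3}$ near $0$. On short intervals (2) still holds, and so does (5) with $\varpi(\ell_n)$ in place of $c\ell_n^\theta$. Thus Theorem 1(a) holds with the same proof.

This answers the question in [1, §11] of whether a condition weaker than (M) suffices. It does not decide whether the still weaker condition (M0) proposed there suffices.

## 4. Gibbs measures

Let $\operatorname{var}_k\phi\le b\alpha^k$ for all $k\ge0$. Put
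$$\mathcal L_ig(\omega)=e^{\phi(i\omega)}g(i\omega),\qquad\mathcal L=\sum_{i\in\mathcal A}\mathcal L_i .$$
We use the Ruelle–Perron–Frobenius theorem in the following form [5, Theorems 1.7 and 1.16, Proposition 1.14].

> After a constant is subtracted from $\phi$, there are a probability measure $\pi$ and a continuous function $g_*>0$ with $\mathcal Lg_*=g_*$ and $\pi(g_*)=1$. For every continuous $g$, we have $\pi(\mathcal Lg)=\pi(g)$, and $\mathcal L^ng\to\pi(g)g_*$ uniformly. The Gibbs measure of $\phi$ is $\mu_\phi=g_*\pi$, and it is ergodic.

We need a rate of convergence that depends only on $b$ and $\alpha$. This is also standard. We include the short argument, which is a variant of Bowen's.

Let $B=b/(1-\alpha)$ and $q=\alpha(2-\alpha)<1$, and let
$$\mathcal C=\{g>0:\ \operatorname{var}_k\log g\le B\alpha^k\text{ for all }k\ge0\}.$$
For $g\in\mathcal C$ we have $\operatorname{var}_k\log\mathcal L_ig\le(B+b)\alpha^{k+1}=qB\alpha^k$, and the same bound follows for the sum $\mathcal Lg$. So $\mathcal L_i$ and $\mathcal L$ preserve $\mathcal C$, and $g_*=\lim\mathcal L^n1\in\mathcal C$.

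Functions in $\mathcal C_1=\{g\in\mathcal C:\pi(g)=1\}$ take values in $[e^{-B},e^B]$. Put $p=(1-q)e^{-B}$ and $\beta=1-p$. The map $y\mapsto\log(e^y-p)$ is $q^{-1}$-Lipschitz on $[-B,\infty)$. Hence, for $g\in\mathcal C_1$, we can write $\mathcal Lg=p+\beta g_1$ with $g_1\in\mathcal C_1$.

Consequently, $\mathcal L$ maps a difference of two elements of $\mathcal C_1$ to $\beta$ times another such difference. This gives $|\mathcal L^ng-g_*|\le e^B\beta^n$ for $g\in\mathcal C_1$. Both functions are at least $e^{-B}$, so
$$\mathcal L^ng=e^{O(\beta^n)}\,\pi(g)\,g_*\qquad(g\in\mathcal C,\ n\ge0),\tag{7}$$
with implied constant $e^{2B}$.

**Proof of Theorem 2.** Let $|u|=k\ge1$. The function $\mathcal L^k(1_{[u]}g_*)=\mathcal L_{u_k}\cdots\mathcal L_{u_1}g_*$ lies in $\mathcal C$ and has $\pi$-integral $\mu_\phi[u]$. Apply (7) to this function and to the constant $1$. Since $\mathcal L$ is a positive operator, we get, at every point of $\Omega$,
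$$\frac{\mathcal L^{n+k}\big(1_{[u]}\,\mathcal L^n1\big)}{\mathcal L^{2n+k}1}=e^{O(\beta^n)}\mu_\phi[u].$$

The numerator and the denominator each contain $2n+k$ applications of $\mathcal L$. So the quotient is unchanged when a constant is added to $\phi$. For the same reason, its logarithm changes by at most $2(2n+k)\|\phi-\tilde\phi\|_\infty$ when $\phi$ is replaced by $\tilde\phi$. Therefore, for every $n\ge0$,
$$\Big|\log\frac{\mu_\lambda[u]}{\mu_{\lambda'}[u]}\Big|\le2c_0(2n+k)|\lambda-\lambda'|^\theta+C\beta^n .$$

For $\lambda\neq\lambda'$, take the least $n$ with $\beta^n\le|\lambda-\lambda'|^\theta$. Then $n\le C(1+\log^+|\lambda-\lambda'|^{-1})$. Since $U$ is bounded, the right side is at most $C_{\theta'}k|\lambda-\lambda'|^{\theta'}$ for each $\theta'\in(0,\theta)$. This is (M) with exponent $\theta'$.

Absolute continuity now follows from Theorem 1(a). The Sobolev bound follows from Theorem 1(b), proved below, by letting $\theta'\uparrow\theta$ along a sequence. ∎

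## 5. The Sobolev bound

Assume (S), (T) and (M), and let $J$ be $\varepsilon$-short. Put $\kappa=\min(\delta,\theta)$. For a function on $J$, let $\|\cdot\|$ denote its supremum norm plus its $\kappa$-Hölder constant.

Let $H=1_{[0,1/2)}-1_{[1/2,1)}$ and $\psi(x)=\int H(y)H(x+y)\,dy$. The function $\psi$ is even and Lipschitz, is supported in $[-1,1]$, and has integral zero. Its Fourier transform is $\hat\psi(\xi)=16\xi^{-2}\sin^4(\xi/4)\ge0$. For a probability measure $\nu$ on $\mathbb R$, Fourier inversion gives
$$S_r(\nu):=\iint\psi\Big(\frac{x-y}r\Big)d\nu(x)\,d\nu(y)=\frac r{2\pi}\int\hat\psi(r\xi)|\hat\nu(\xi)|^2\,d\xi\ge\frac rC\int_{1\le r|\xi|\le2}|\hat\nu(\xi)|^2\,d\xi.\tag{8}$$

**Lemma 6.** *Let $\Phi=\Phi_{\omega,\tau}$ with $\omega_1\ne\tau_1$. Let $W$ and $D$ be $\kappa$-Hölder functions on $J$, where $W$ vanishes at the endpoints and $D\ge1$. Then for $t>0$ and $0<s\le1+\kappa$,*
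$$\Big|\int_JW\,\psi(D\Phi/t)\,d\lambda\Big|\le C\,\|W\|\,\|D\|\,t^s .$$

*Proof.* The bound is trivial for $t\ge\eta/2$, so let $t<\eta/2$. We may assume that $|\Phi(z)|\le t$ for some $z\in J$, since otherwise the integrand vanishes. Then $|\Phi'|\ge\eta$ on $J$, by (3).

Let $T(\lambda)=\Phi(z)+\Phi'(z)(\lambda-z)$. Extend $W$ and the integrand by zero outside $J$. This does not increase the Hölder constant of $W$. The two functions
$$W\,\psi(D\Phi/t)\qquad\text{and}\qquad W(z)\,\psi(D(z)T/t)$$
vanish outside $I=[z-2t/\eta,\,z+2t/\eta]$. The second has integral zero over $\mathbb R$, because $T$ is affine and nonconstant.

On $I$ we have $|W-W(z)|\le C\|W\|t^\kappa$. On $I\cap J$, Lemma 3 gives $|T|\le Ct$ and $|\Phi-T|\le Ct^{1+\delta}$, so
$$|D\Phi-D(z)T|\le D\,|\Phi-T|+|D-D(z)|\,|T|\le C\|D\|t^{1+\kappa}.$$
Since $\psi$ is bounded and Lipschitz, the two functions differ by at most $C\|W\|\|D\|t^\kappa$. Integrate over $I$ and use $t^{1+\kappa}\le t^s$. ∎

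**Proof of Theorem 1(b).** It suffices to show, for all rationals $0<a<s\le1+\kappa$, that $\dim_S\nu_\lambda\ge a$ for almost every $\lambda$ with $\mathcal E_s(\lambda)<\infty$.

Choose $\varepsilon\in(0,1]$ with $18\varepsilon<(s-a)\log(1/\gamma)$, and cover $U$ by countably many $\varepsilon$-short intervals. We need only consider an interval $J$ containing a point $\lambda_0$ with $\mathcal E_s(\lambda_0)<\infty$. Take this $\lambda_0$ as the reference point, and let $\rho(\lambda)=\operatorname{dist}(\lambda,\partial J)$.

*Discretization.* Let $0<r<1$, and let $N$ be the least integer with $\gamma^N\le r^3$. For each word $v$ of length $N$, move the mass of $[v]$ to the point $\bar v=v1^\infty$. This changes $S_r(\nu_\lambda)$ by at most $C\gamma^N/r\le Cr^2$. Hence
$$\int_J\rho\,S_r(\nu_\lambda)\,d\lambda\le Cr^2+\sum_{|v|=|w|=N}|Z_{v,w}|,$$
where
$$Z_{v,w}=\int_JW_{v,w}\,\psi(\Phi_{\bar v,\bar w}/r)\,d\lambda,\qquad W_{v,w}(\lambda)=\rho(\lambda)\,\mu_\lambda[v]\,\mu_\lambda[w].$$
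By (M), (2) and the inequality $1-e^{-x}\le x$, we have
$$|\mu_\lambda[v]-\mu_{\lambda'}[v]|\le cN|\lambda-\lambda'|^\theta e^{\varepsilon N}\mu[v]\qquad(\lambda,\lambda'\in J).$$
It follows that $\|W_{v,w}\|\le CNe^{2\varepsilon N}\mu[v]\mu[w]$.

*One pair of words.* Let $v\ne w$. Write $\bar v=u\omega$ and $\bar w=u\tau$ with $u=v\wedge w$, so that $\omega_1\ne\tau_1$. Then $|\Phi_{\bar v,\bar w}|=Q\,|\Phi_{\omega,\tau}|$, where
$$Q(\lambda)=\int_0^1\big|(f_u^\lambda)'\big(y\,\Pi^\lambda\omega+(1-y)\,\Pi^\lambda\tau\big)\big|\,dy .$$
By (2), we have $Q_0\le Q\le Ce^{2\varepsilon N}Q_0$ on $J$, where $Q_0=C^{-1}e^{-\varepsilon N}d(u)$. By Lemma 3, the logarithm of the integrand has $\delta$-Hölder constant at most $CN$ in $\lambda$, and therefore so does $\log Q$. Thus $D=Q/Q_0$ satisfies $D\ge1$ and $\|D\|\le CNe^{2\varepsilon N}$.

Apply Lemma 6 with $t=r/Q_0$. Since $\psi$ is even and $s\le2$, we get
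$$|Z_{v,w}|\le CN^2e^{6\varepsilon N}\,r^s\,d(v\wedge w)^{-s}\mu[v]\,\mu[w].$$
For $v=w$ the same bound is trivial, because $d(v)\le\gamma^N\le r$.

*Summation.* On $[v]\times[w]$ we have $d(\omega\wedge\tau)\le d(v\wedge w)$. Hence
$$\sum_{|v|=|w|=N}d(v\wedge w)^{-s}\mu[v]\mu[w]\le\mathcal E_s(\lambda_0)<\infty.$$
Also $N\le1+3\log(1/r)/\log(1/\gamma)$, so our choice of $\varepsilon$ gives $N^2e^{6\varepsilon N}r^s=O(r^a)$. We conclude that
$$\int_J\rho\,S_r(\nu_\lambda)\,d\lambda=O(r^a)\qquad(r\to0).$$
Taking $r=2^{-j}$ in (8), we obtain
$$\int_J\rho(\lambda)\int_{2^j\le|\xi|\le2^{j+1}}|\hat\nu_\lambda(\xi)|^2\,d\xi\,d\lambda=O(2^{j(1-a)}).$$
For $a'<a$, multiply by $2^{j(a'-1)}$ and sum over $j\ge1$. Since $\rho>0$ in the interior of $J$, this shows that
$$\int_{\mathbb R}|\hat\nu_\lambda(\xi)|^2(1+|\xi|)^{a'-1}\,d\xi<\infty\qquad\text{for almost every }\lambda\in J.$$
Letting $a'\uparrow a$ along a sequence gives $\dim_S\nu_\lambda\ge a$ almost everywhere on $J$. The assertion about $L^2$ densities follows from Plancherel's theorem. ∎
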